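\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ro}{\mathbf R}
\newcommand{\no}{\mathbf N}
\newcommand{\zo}{\mathbf Z}
\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\cS}{\mathscr S}
\newcommand{\cK}{\mathscr K}
\newcommand{\fF}{\mathcal F}
\newcommand{\rB}{\mathrm B}
\newcommand{\wpr}{\mathbin{\#}}
\newcommand{\eabs}[1]{\langle #1\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
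\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\title[Propagation of filters of anisotropic singularities]
{A short proof of the propagation of filters of anisotropic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Rodino and Wahlberg on propagation of the
filter of anisotropic singularities for supercritical powers of anharmonic
oscillators, on an interval of exponents twice as long as theirs. The proof applies
the powers of a single transported operator to the solution. It also covers
subcritical and critical hamiltonians; in the critical case an example shows that
their statement needs a correction. Finally we shorten the proof of their
description of the filter by the short-time Fourier transform.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns the Cauchy problem
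\begin{equation}\label{eq:CP}
\begin{cases}
\partial_t u + i a^w(x,D) u = 0, \qquad x \in \rr d, \quad t \in \ro, \\
u(0) = u_0 \in \cS'(\rr d),
\end{cases}
\end{equation}
and the way in which the hamiltonian flow $\chi_t$ of $a$ moves the phase space
singularities of $u_0$. The model symbol is
\begin{equation}\label{eq:model}
a(x,\xi) = \psi(x,\xi) \left( |x|^{2k} + |\xi|^{2m} \right)^p,
\qquad k,m \in \no \setminus 0,
\end{equation}
where $\psi$ is smooth and real, zero near the origin, and equal to one outside a
bounded set. The anisotropy parameter is $\sigma = \frac km$ and the critical
exponent is $p_c = \frac12 \left( \frac1k + \frac1m \right)$.

For real quadratic symbols the Gabor wave front set follows the flow \cite{Hor2}.
Cappiello, Rodino and Wahlberg \cite{CRW1,CRW2} proved the same for the anisotropic
Gabor wave front set when $p = p_c$, and showed that it stays fixed when $p < p_c$.
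For $p > p_c$ the flow no longer commutes with the anisotropic dilations. Rodino
and Wahlberg \cite{RW} therefore replace the wave front set by a filter
$\fF_\rho(u)$ of subsets of phase space, $0 < \rho \leqs 1$, recalled in
Definition \ref{def:filter}. Their main new result \cite[Theorem~6.12]{RW} states
that
\begin{equation}\label{eq:main}
\chi_t \left( \fF_1(u_0) \right) \subseteq \fF_\rho(u(t)),
\qquad
\fF_1(u(t)) \subseteq \chi_t \left( \fF_\rho(u_0) \right), \qquad t \in \ro,
\end{equation}
if $d = 1$, $p > p_c$ and $\frac12 \leqs \rho \leqs 1 - 2 \max(k,m)(p-p_c)$.
Their proof constructs cutoff symbols adapted to an arbitrary set, transfers
regularity to them by a parametrix, and iterates along an infinite nested sequence
of such cutoffs. It takes from \cite{CRW2} an eigenfunction expansion, and
estimates that come from an explicit formula for $\chi_t$ in terms of incomplete
beta functions.

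We prove \eqref{eq:main} without these constructions and without the restriction
$\rho \geqs \frac12$ (Theorem \ref{thm:super}). Let $b$ be the symbol, normalized
to order zero, that the definition of the filter provides, so that
$b^w u_0 \in \cS$. Put $B = (b \circ \chi_{-t})^w$ and $P = \partial_t + i a^w$.
The commutator $[B,P]$ has negative order, and the binomial formula for $B^N P$
shows that each further power of $B$ improves the regularity of $u$ by a fixed
amount. This forces $u(t)$ to be smooth where $b \circ \chi_{-t}$ is elliptic.
The derivatives of the flow are estimated from its periodicity alone. The only
results we quote are textbook facts on the Weyl calculus and on modulation spaces,
stated in Section \ref{sec:prelim}.

The same argument gives the subcritical result \cite[Theorem~6.5]{RW}, see Theorem
\ref{thm:sub}. It gives the critical result \cite[Theorem~6.2]{RW} when $\rho = 1$
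or $\sigma = 1$, and a version with a loss in $\rho$ otherwise, see Theorem
\ref{thm:crit}. That result cannot be proved as it is stated: by Example
\ref{ex:counter} it is false for $\sigma = 2$ and every $\rho < 1$, and our loss is
then optimal. The remaining main result of \cite{RW}, the characterization
\cite[Theorem~4.22]{RW} of the filter by the short-time Fourier transform, is
contained in Theorem \ref{thm:stft}.

Several of the ideas are borrowed. Commuting a transported symbol with the equation
is the method of Egorov's theorem, cf.\ \cite[Section~23.1]{Hor1} and
\cite{NR,CRW1,RW}; Prouff \cite{Prouff} has a general Egorov theorem in the
Weyl--H\"ormander calculus, which we do not use. The vanishing of the second order
term in a Weyl commutator is exploited in \cite{RW} as it is here. Testing a
solution with products of operators that almost commute with the equation is the
iterative regularity of Hassell, Melrose and Vasy \cite[Section~6]{HMV}. The slow
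growth of the derivatives of an integrable flow is familiar from long time Egorov
theorems \cite{BR}. Our contribution is to observe that the powers of one operator
are enough for this problem.

Section \ref{sec:prelim} fixes notation. Section \ref{sec:filter} contains two
criteria for smoothness in a subset of phase space, and Section \ref{sec:evol}
treats the evolution equation. The proof of \eqref{eq:main} consists of Lemma
\ref{lem:powers} and Sections \ref{subsec:wp}--\ref{subsec:super}.

\section{Preliminaries}\label{sec:prelim}

Throughout $\sigma = \frac km$, $\kappa = \min(1,\sigma)$ and $0 < \rho \leqs 1$.
We omit $\sigma$ from the notation for spaces and filters. We write
$z = (x,\xi) \in \rr{2d}$, $\eabs z = (1+|z|^2)^{1/2}$, and $\rB_R$ for the open
ball of radius $R$ about the origin. For $\gamma = (\alpha,\beta) \in \no^{2d}$ we
set $\partial^\gamma = \partial_x^\alpha \partial_\xi^\beta$ and
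$[\gamma] = |\alpha| + \sigma |\beta| \geqs \kappa |\gamma|$. The symbols
$\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constants.

\subsection{Dilations and weights}

Let $\Lambda_\lambda(x,\xi) = (\lambda x, \lambda^\sigma \xi)$ for $\lambda > 0$.
A function $f$ is \emph{homogeneous} of degree $r$ if
$f \circ \Lambda_\lambda = \lambda^r f$. We use
\[
\theta = 1 + |x| + |\xi|^{\frac1\sigma}, \qquad
\ell = \left( |x|^{2k} + |\xi|^{2m} \right)^{\frac1{2k}}, \qquad
\omega = \left( 1 + \ell^{2k} \right)^{\frac1{2k}}.
\]
Here $\ell$ is homogeneous of degree one, $\omega$ is smooth, and
$\omega \asymp \theta$. Peetre's inequality reads
\begin{equation}\label{eq:peetre}
\theta(z+\zeta)^s \lesssim \theta(z)^s \, \theta(\zeta)^{|s|}, \qquad s \in \ro.
\end{equation}
Define the boxes
$Q_\ep(z) = z + \Lambda_{\theta(z)^\rho} (\rB_\ep \times \rB_\ep)$. For small
$\ep$ we have
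\begin{equation}\label{eq:slow}
\tfrac12 \theta(z) \leqs \theta(z') \leqs 2 \theta(z), \qquad z' \in Q_\ep(z).
\end{equation}
In fact, if $\lambda = \theta(z)$ then
$\theta(z') - \theta(z) = \lambda ( \theta(\Lambda_\lambda^{-1} z') -
\theta(\Lambda_\lambda^{-1} z) )$, and the last two points lie in a fixed compact
set at distance at most $2\ep$.

\subsection{Modulation spaces}

Let $\Pi(x,\xi) \fy(y) = e^{i \langle y,\xi \rangle} \fy(y-x)$. The short-time
Fourier transform of $u \in \cS'$ with window $\fy \in \cS$ is
$V_\fy u(z) = (2\pi)^{-d/2} (u, \Pi(z) \fy)$, where $(\cdot,\cdot)$ extends the
$L^2$ inner product. For a fixed $\fy$ with $\| \fy \|_{L^2} = 1$, the space $M_s$
is defined by the norm $\| u \|_s = \| \theta^s V_\fy u \|_{L^2}$. By
\cite[Chapter~11]{Gr} we have $V_\fy^* V_\fy = 1$, $M_0 = L^2$,
$\bigcup_s M_s = \cS'$ and $\bigcap_s M_s = \cS$, the last with equality of
topologies. Moreover $\cS$ is dense in $M_s$, and $M_{-s}$ is the dual of $M_s$.

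\subsection{Pseudodifferential calculus}

The class $G_\rho^r$ of symbols of order $r$ consists of all
$a \in C^\infty(\rr{2d})$ such that
$|\partial^\gamma a| \lesssim \theta^{r - \rho [\gamma]}$ for every $\gamma$. A
smooth function that coincides outside a bounded set with a homogeneous function of
degree $r$ belongs to $G_1^r$, and $\omega^s \in G_1^s$. If $b \in G_\rho^0$ and
$f$ is smooth on $\mathbf C \simeq \rr 2$ then $f \circ b \in G_\rho^0$.

In H\"ormander's notation $G_\rho^r = S(\theta^r,g)$ with
$g = \theta^{-2\rho} \dd x^2 + \theta^{-2\rho\sigma} \dd \xi^2$. By \eqref{eq:slow}
and \eqref{eq:peetre} this metric and weight are slowly varying and temperate. The
Planck function is $\theta^{-\nu}$, where
\[
\nu = \rho (1+\sigma).
\]
Hence \cite[Theorem~18.5.4]{Hor1} applies. If $a \in G_\rho^r$ and
$b \in G_\rho^s$ then $a^w b^w = (a \wpr b)^w$, and for every $N \geqs 0$
\begin{equation}\label{eq:product}
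a \wpr b - \sum_{j < N} \frac{ \{a,b\}_j }{ j! \, (2i)^j }
\in G_\rho^{r+s-N\nu},
\end{equation}
with continuous dependence on $(a,b)$. Here $\{a,b\}_0 = ab$,
$\{a,b\}_1 = \{a,b\} = \partial_\xi a \cdot \partial_x b -
\partial_x a \cdot \partial_\xi b$, and in general
$\{a,b\}_j = (-1)^j \{b,a\}_j$ is a linear combination of the products
$\partial_x^\alpha \partial_\xi^\beta a \, \partial_x^\beta \partial_\xi^\alpha b$
with $|\alpha+\beta| = j$. Thus only odd $j$ occur in a commutator, and the
expansion of $i(a \wpr b - b \wpr a)$ starts with $\{a,b\}$.

We also use $(a^w)^* = \overline a^w$, the covariance
\begin{equation}\label{eq:cov}
a^w \, \Pi(z) = \Pi(z) \, a(z + \cdot)^w,
\end{equation}
and the following fact (\cite[Theorem~18.6.2]{Hor1} and its proof):
\begin{equation}\label{eq:equi}
\text{if $|\partial^\gamma a| \leqs C_\gamma \eabs z^L$ for all $\gamma$, then
$a^w : \cS \to \cS$ is continuous,}
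\end{equation}
with bounds that depend only on $L$ and the $C_\gamma$. Suppose that
$|\partial^\gamma a| \lesssim \theta^r$ for all $\gamma$, as is the case for
$a \in G_\rho^r$. Then \eqref{eq:peetre}, \eqref{eq:cov} and \eqref{eq:equi} give
$|(a^w \Pi(z) \fy, \Pi(z') \fy)| \lesssim \theta(z)^r \eabs{z-z'}^{-N}$ for all
$N$. By Schur's test
\begin{equation}\label{eq:cont}
a^w : M_{s+r} \to M_s \quad \text{is bounded for all } s \in \ro,
\end{equation}
with norm controlled by finitely many of the bounds on $a$.

\section{The filter of singularities}\label{sec:filter}

\subsection{Smoothness and powers of an operator}

\begin{defn}[\cite{RW}]\label{def:filter}
A symbol $b \in G_\rho^r$ is \emph{elliptic} in $\Omega \subseteq \rr{2d}$ if
$|b| \geqs c \, \theta^r$ in $\Omega \setminus \rB_R$ for some $c,R > 0$. We call
$u \in \cS'$ \emph{$\rho$-smooth} in $\Omega$ if $b^w u \in \cS$ for some $r$ and
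some $b \in G_\rho^r$ that is elliptic in $\Omega$. The \emph{filter of
singularities} $\fF_\rho(u)$ consists of the complements of the sets in which $u$
is $\rho$-smooth.
\end{defn}

Changing $\Omega$ by a bounded set has no effect on these notions. We may always
take $r = 0$, since $b$ can be replaced by $\omega^{-r} \wpr b$.

\begin{lem}\label{lem:powers}
Let $b \in G_\rho^0$ and $u \in \cS'$. Suppose that for every $s \in \ro$ there is
$N \in \no$ such that $(b^w)^N u \in M_s$. Then $u$ is $\rho$-smooth in every set
in which $b$ is elliptic.
\end{lem}

\begin{proof}
Let $|b| \geqs 2c > 0$ in $\Omega \setminus \rB_R$ and put
$F = \{ |b| \geqs c \}$. Consider the statement
\begin{equation}\label{eq:induction}
q^w u \in M_{s-r} \quad
\text{for all $r \in \ro$ and all $q \in G_\rho^r$ supported in $F$.}
\end{equation}
By \eqref{eq:cont} it holds for some $s$. We show that it then holds for $s + \nu$.

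Choose $N$ with $(b^w)^N u \in M_{s+\nu}$. The symbol $e$ of $(b^w)^N$ satisfies
$e - b^N \in G_\rho^{-\nu}$. If $q \in G_\rho^r$ is supported in $F$, then
$q_0 = q / b^N \in G_\rho^r$, and \eqref{eq:product} gives
$q = q_0 \wpr e + q_1 + q_2$, where $q_1 \in G_\rho^{r-\nu}$ is supported in $F$
and the order of $q_2$ is as low as we please. Hence
\[
q^w u = q_0^w (b^w)^N u + q_1^w u + q_2^w u \in M_{s+\nu-r}.
\]
So \eqref{eq:induction} holds for all $s$. Take $q = f(|b|^2) \in G_\rho^0$, with
$f$ smooth, $f = 0$ on $(-\infty,c^2]$ and $f = 1$ on $[4c^2,\infty)$. Then
$q^w u \in \cS$ and $q = 1$ in $\Omega \setminus \rB_R$.
\end{proof}

\subsection{Characterization by the short-time Fourier transform}

The next result is not needed for the propagation theorems; we use it only in
Example \ref{ex:counter}. The neighborhoods of $\Omega$ used in \cite{RW} are
$\Omega_{\rho,\ep} = \bigcup_{z \in \Omega} Q_\ep(z)$. We say that a function
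\emph{decays rapidly} in a set if it is $O(\theta^{-s})$ there for every $s$.

\begin{thm}\label{thm:stft}
Let $u \in \cS'$, $\fy \in \cS \setminus 0$ and $\Omega \subseteq \rr{2d}$.
\begin{enumerate}[\rm (i)]
\item If $u$ is $\rho$-smooth in $\Omega$, then $V_\fy u$ decays rapidly in
$\Omega_{\rho,\ep} \supseteq \Omega$ for some $\ep > 0$.
\item If $V_\fy u$ decays rapidly in $\Omega_{\rho,\ep}$, then $u$ is $\rho$-smooth
in $\Omega_{\rho,\ep'}$ whenever $0 < \ep' < \ep$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $b \in G_\rho^0$, $b^w u \in \cS$ and $|b| \geqs 2c > 0$ in
$\Omega \setminus \rB_R$. By \eqref{eq:slow} and the mean value theorem $b$ varies
by $O(\ep)$ in each box $Q_\ep(z)$. For small $\ep$ the set $\Omega_{\rho,\ep}$ is
therefore contained in $F = \{ |b| \geqs c \}$, up to a bounded set. Put
\[
f_z(\zeta) = \theta(z)^{\rho\kappa}
\left( \overline b(z) - \overline b(z+\zeta) \right).
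\]
All derivatives of $b$ of positive order are $O(\theta^{-\rho\kappa})$, so
\eqref{eq:peetre} gives
$|\partial^\gamma f_z(\zeta)| \leqs C_\gamma \eabs \zeta^2$ uniformly in $z$. By
\eqref{eq:cov}, for any window $\phi \in \cS$,
\begin{equation}\label{eq:window}
b(z) V_\phi u(z) = V_\phi (b^w u)(z)
+ \theta(z)^{-\rho\kappa} \, V_{f_z^w \phi} u(z).
\end{equation}
Since $u$ is tempered, there is $s$ such that $|V_\phi u| \lesssim \theta^{-s}$ in
$F$, uniformly for $\phi$ in any bounded subset of $\cS$. By \eqref{eq:equi} the
windows $f_z^w \phi$ again form a bounded set, so \eqref{eq:window} gives the same
statement for $s + \rho\kappa$. Hence it holds for all $s$.

(ii) We first find $q \in G_\rho^0$ that is supported in $\Omega_{\rho,\ep}$ and
satisfies $q \geqs 1$ in $\Omega_{\rho,\ep'}$. Let
$0 \leqs \phi \in C_c^\infty(\rr{2d})$ equal one on $[0,1]^{2d}$, let $\eta > 0$,
and let $q$ be the sum of those functions
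\[
\phi_{j,n}(z) = \phi \left( \eta^{-1} \Lambda_{2^{-j\rho}} z - n \right),
\qquad j \in \no, \quad n \in \zo^{2d},
\]
whose support lies in
$\Omega_{\rho,\ep} \cap \{ 2^{j-1} \leqs \theta \leqs 2^{j+2} \}$. These supports
have bounded overlap and
$|\partial^\gamma \phi_{j,n}| \lesssim 2^{-j\rho[\gamma]}$, so $q \in G_\rho^0$.
Let $z \in Q_{\ep'}(z_0)$ with $z_0 \in \Omega$, so that
$\theta(z) \lesssim \theta(z_0)$. Choose $j$ with $2^j \leqs \theta(z) < 2^{j+1}$
and $n$ with $\phi_{j,n}(z) = 1$. The support of $\phi_{j,n}$ lies in
$Q_{C\eta}(z)$, where $C$ depends only on $\phi$. If $\eta$ is small, independently
of $z$ and $z_0$, this box is contained in $Q_\ep(z_0)$ and \eqref{eq:slow} holds in
it. Then $\phi_{j,n}$ is a term of $q$, and $q(z) \geqs 1$.

Now we use a localization operator, as in \cite{RW}. Assume
$\| \fy \|_{L^2} = 1$. The orthogonal projection on $\fy$ has Weyl symbol
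$(2\pi)^d W$ with $W \in \cS$ and $\int W = 1$. By \eqref{eq:cov},
$V_\fy^* q V_\fy = b^w$ with $b = q * W$. From \eqref{eq:peetre} and the mean value
theorem we get $b \in G_\rho^0$ and $b - q = O(\theta^{-\rho\kappa})$, so $b$ is
elliptic in $\Omega_{\rho,\ep'}$. Finally $q V_\fy u$ decays rapidly in $\rr{2d}$,
whence $b^w u \in \cS$.
\end{proof}

\section{Application to evolution equations}\label{sec:evol}

We write $P = \partial_t + i a^w$ and $I = [-T,T]$, where $T > 0$ is arbitrary. A
solution of \eqref{eq:CP} is a weak$^*$ continuous function $u$ with values in
$\cS'$ such that $u(t) = u_0 - i \int_0^t a^w u(\tau) \, \dd \tau$. All our
hamiltonians satisfy
\begin{equation}\label{eq:H}
a \in G_1^r \ \text{ with } r \leqs 3(1+\sigma), \qquad
\im a \in L^\infty, \qquad \{ a,\omega \} \in G_1^1.
\end{equation}
The last condition is automatic when $r \leqs 1 + \sigma$.

\subsection{Well-posedness}\label{subsec:wp}

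The following is the usual energy method, cf.\ \cite{CRW1,MR}. We include the proof
in order to treat all cases at once.

\begin{lem}\label{lem:wp}
Assume \eqref{eq:H}. For each $u_0 \in \cS'$ the problem \eqref{eq:CP} has a unique
solution $u(t) = \cK_t u_0$, and $\cK_t$ is a strongly continuous group on every
$M_s$. If $v \in C^1(I,M_{s'})$ for some $s'$, then for all $s \in \ro$
\begin{equation}\label{eq:energy}
\sup_I \| v \|_s \lesssim \| v(0) \|_s + \sup_I \| P v \|_s.
\end{equation}
\end{lem}

\begin{proof}
Let $a_n = \phi(\omega/n) a$, where $\phi \in C_c^\infty(\ro)$ is real and equals
one near zero. Then $a_n$ is bounded in $G_1^r$ and tends to $a$ in $G_1^{r+1}$.
Since $a_n$ has compact support, $\cK_t^n = \exp(-i t a_n^w)$ is defined on every
$M_s$ by its power series.

Let $s \geqs 0$ and $E = (\omega^s)^w$. The operator $R = 1 - (\omega^{-s})^w E$ has
negative order, and $1 = R^N + \sum_{j<N} R^j (\omega^{-s})^w E$. With $N$ large this
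gives $\| v \|_s^2 \asymp \| E v \|_0^2 + \| v \|_0^2$. The bracket
$\{ a_n,\omega^s \} = s \phi(\omega/n) \omega^{s-1} \{ a,\omega \}$ is bounded in
$G_1^s$, so \eqref{eq:product} with $N = 3$ shows that $[a_n^w,E] : M_s \to L^2$ is
bounded uniformly in $n$. The function $\im a$ and its derivatives of high order are
bounded, hence by interpolation so are all its derivatives. Thus $(\im a_n)^w$ is
uniformly bounded on $L^2$ by \eqref{eq:cont}. For $v = \cK_t^n v_0$,
$v_0 \in M_s$, we conclude that
\[
\tfrac12 \partial_t \left( \| E v \|_0^2 + \| v \|_0^2 \right)
= \left( (\im a_n)^w E v, E v \right) + \left( (\im a_n)^w v, v \right)
+ \re \left( i [a_n^w,E] v, E v \right)
\]
is $O(\| v \|_s^2)$. By Gr\"onwall's inequality $\cK_t^n$ is bounded on $M_s$,
uniformly in $n$ and $t \in I$. Duality extends this to $s < 0$, since
$\overline a$ also satisfies \eqref{eq:H}. Now
\[
\cK_t^n - \cK_t^{n'}
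= -i \int_0^t \cK_{t-\tau}^{n'} (a_n - a_{n'})^w \cK_\tau^n \, \dd \tau
\]
shows that $\cK_t^n v_0$ converges in $C(I,M_s)$ for $v_0 \in M_{s+r+1}$, and then
by density for $v_0 \in M_s$. The limit is a strongly continuous group $\cK_t$ with
$\partial_t \cK_t = -i a^w \cK_t = -i \cK_t a^w$. Duhamel's formula
$v(t) = \cK_t v(0) + \int_0^t \cK_{t-\tau} P v(\tau) \, \dd \tau$ gives
\eqref{eq:energy}. By the Banach--Steinhaus theorem any solution is bounded on $I$
in some $M_s$, so by the equation it lies in $C^1(I,M_{s'})$ for some $s'$.
Uniqueness thus follows from \eqref{eq:energy}.
\end{proof}

\subsection{Powers of a transported operator}

The next result is the main step.

\begin{prop}\label{prop:powers}
Assume \eqref{eq:H}. Let $(b_t)_{t \in I}$ be bounded in $G_\rho^0$, and $C^1$ in
$t$ with values in $G_\rho^{r'}$ for some $r'$. Suppose that
\[
e_t = \partial_t b_t + i ( a \wpr b_t - b_t \wpr a )
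\]
is bounded in $G_\rho^{-\ep}$ for some $\ep > 0$. If $u_0 \in \cS'$ and
$b_0^w u_0 \in \cS$, then $u(t) = \cK_t u_0$ is $\rho$-smooth in every set in which
$b_t$ is elliptic.
\end{prop}

\begin{proof}
We may assume $\ep \leqs \nu$. Put $B = b_t^w$, $C_0 = P$ and
$C_{j+1} = [B,C_j]$. Then $C_1 = -e_t^w$, and each further commutator lowers the
order by $\nu$. So for $j \geqs 1$ the symbol of $C_j$ is bounded in
$G_\rho^{-j\ep}$. Left multiplication by $B$ is the sum of the commuting operations
$[B,\cdot\,]$ and right multiplication by $B$. The binomial theorem therefore gives
$B^N P = \sum_{j=0}^N \binom Nj C_j B^{N-j}$. Since $P u = 0$,
\begin{equation}\label{eq:binomial}
P B^N u = - \sum_{j=1}^N \binom Nj C_j B^{N-j} u.
\end{equation}
Let $u_0 \in M_s$. We claim that $B^N u$ is bounded in $M_{s+N\ep}$ on $I$. For
$N = 0$ this is Lemma \ref{lem:wp}. If it holds for all powers less than $N$, then
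the right hand side of \eqref{eq:binomial} is bounded in $M_{s+N\ep}$. Moreover
$B^N u \in C^1(I,M_{s'})$ for some $s'$, and its initial value $(b_0^w)^N u_0$
belongs to $\cS$. So \eqref{eq:energy} proves the claim, and Lemma \ref{lem:powers}
completes the proof.
\end{proof}

Suppose that $a$ satisfies \eqref{eq:H}, that $h$ is real, and that
$a - h \in G_1^0$. Then $|\{ h,\omega \}| \lesssim \omega$. Hence the flow $\chi_t$
of $x' = \partial_\xi h$, $\xi' = - \partial_x h$ exists for all times, and
$\omega \circ \chi_t \asymp \omega$ for $t \in I$. Put $\Gamma = \{ \ell = 1 \}$.

\begin{cor}\label{cor:transport}
Let $a$, $h$ and $\chi_t$ be as above, with $h \in G_1^{1+\sigma+\delta}$ and
$0 \leqs \delta \leqs (1-\rho) \kappa$. Let $0 < \rho_0 \leqs 1$, and suppose that
for every $b \in G_{\rho_0}^0$ the functions $b_t = b \circ \chi_{-t}$ satisfy, for
all $\gamma$,
\begin{equation}\label{eq:flow}
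\left| \partial^\gamma ( b_t \circ \Lambda_\lambda ) \right|
\lesssim \lambda^{\delta |\gamma|}
\quad \text{on $\Gamma$, for $t \in I$ and large $\lambda$.}
\end{equation}
Then for $u_0 \in \cS'$ and $t \in I$
\begin{equation}\label{eq:inclusions}
\chi_t \left( \fF_{\rho_0}(u_0) \right) \subseteq \fF_\rho(\cK_t u_0),
\qquad
\fF_{\rho_0}(\cK_t u_0) \subseteq \chi_t \left( \fF_\rho(u_0) \right).
\end{equation}
\end{cor}

\begin{proof}
Let $u_0$ be $\rho_0$-smooth in $\Omega$, and let $b \in G_{\rho_0}^0$ be elliptic
in $\Omega$ with $b^w u_0 \in \cS$. Then $b_t$ is elliptic in $\chi_t \Omega$.
Condition \eqref{eq:flow} says that
$|\partial^\gamma b_t| \lesssim \theta^{\delta|\gamma| - [\gamma]}$. Since
$\delta |\gamma| \leqs (1-\rho) [\gamma]$, each $\partial^\gamma b_t$ is bounded in
$G_\rho^{\delta|\gamma| - [\gamma]}$. In particular $b_t$ is bounded in $G_\rho^0$.
The transport equation $\partial_t b_t = - \{ h,b_t \}$, used twice, bounds
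$\partial_t^2 b_t$ in some $G_\rho^{r'}$, which gives the required regularity in $t$.

The same equation cancels the first term in the expansion of the commutator of $h$
and $b_t$. By \eqref{eq:product}, up to symbols of negative order, $e_t$ is thus a
finite linear combination of the $\{ h,b_t \}_j$ with $j \geqs 3$. These are bounded
in $G_\rho$ with order
\[
1 + \sigma + \delta - j (1 + \sigma - \delta) \leqs 4 \delta - 2 (1+\sigma) < 0,
\]
because $\delta < \kappa \leqs \frac12 (1+\sigma)$. By Proposition
\ref{prop:powers}, $\cK_t u_0$ is $\rho$-smooth in $\chi_t \Omega$. Taking
complements we obtain the first inclusion. The second is the first one for the datum
$\cK_t u_0$ and the time $-t$.
\end{proof}

To verify \eqref{eq:flow} we use scaling, cf.\ \cite[Section~6]{CRW1}. Let
$h = \psi h_0$, where $h_0 \in C^\infty(\rr{2d} \setminus 0)$ is real and homogeneous
of degree $1 + \sigma + \mu$, and let $\Phi_t$ be the flow of $h_0$. Hamilton's
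equations give $\Phi_t \circ \Lambda_\lambda = \Lambda_\lambda \circ
\Phi_{\lambda^\mu t}$. For $t \in I$ we have $\chi_t = \Phi_t$ outside a bounded
set, because $\omega \circ \chi_t \asymp \omega$. Hence, for large $\lambda$,
\begin{equation}\label{eq:scaling}
b_t \circ \Lambda_\lambda
= ( b \circ \Lambda_\lambda ) \circ \Phi_{-\lambda^\mu t}
\quad \text{near } \Gamma.
\end{equation}

\subsection{The supercritical case}\label{subsec:super}

\begin{thm}\label{thm:super}
Let $d = 1$, let $a$ be given by \eqref{eq:model} with $p > p_c$, and let $\chi_t$ be
its hamiltonian flow. For each $u_0 \in \cS'(\ro)$ and
\[
0 < \rho \leqs 1 - 2 \max(k,m) (p - p_c)
\]
the problem \eqref{eq:CP} has a unique solution $u$, and \eqref{eq:main} holds for
all $t \in \ro$.
\end{thm}

\begin{proof}
We have $a = \psi \ell^{1+\sigma+\delta}$ with $\delta = 2k(p-p_c)$, and the
condition on $\rho$ means $\delta \leqs (1-\rho) \kappa$. The bracket
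$\{ a,\omega \}$ has compact support, so \eqref{eq:H} holds. By Lemma \ref{lem:wp}
and Corollary \ref{cor:transport}, with $h = a$ and $\rho_0 = 1$, it remains to prove
\eqref{eq:flow} for $b \in G_1^0$.

Let $\Phi_s(z) = \Phi(s,z)$ be the flow of $\ell^{1+\sigma+\delta}$. The closed curve
$\Gamma$ is invariant, and by Euler's identity the hamiltonian vector field has no
zero on it. So $\Gamma$ is a periodic orbit, say of period $\tau$. By scaling, the
orbit through $z \neq 0$ has period $\tau \ell(z)^{-\delta}$, so that
\[
\Phi_s(z) = \Phi \left( s - n \tau \ell(z)^{-\delta}, z \right),
\qquad n \in \zo.
\]
Given $s$, choose $n$ with $|s - n\tau| \leqs \tau$, and differentiate with respect
to $z$ at a point of $\Gamma$. The derivatives of $\Phi$ are then evaluated in the
compact set $[-\tau,\tau] \times \Gamma$, and each differentiation produces at most
one factor $n$. Therefore
\[
|\partial^\gamma \Phi_s| \lesssim \eabs s^{|\gamma|}
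\quad \text{on } \Gamma, \qquad s \in \ro.
\]
Since $b \in G_1^0$, each derivative of $b \circ \Lambda_\lambda$ is bounded on
$\Gamma$ uniformly for $\lambda \geqs 1$. The chain rule and \eqref{eq:scaling} with
$\mu = \delta$ now give \eqref{eq:flow}.
\end{proof}

The estimate \eqref{eq:flow} corresponds to \cite[Proposition~4.14]{CRW2}, where it
is derived from the explicit flow. Theorem \ref{thm:super} admits
$p_c < p < p_c + \frac12 \min \left( \frac1k,\frac1m \right)$, whereas \cite{RW}
requires $p_c < p \leqs p_c + \frac14 \min \left( \frac1k,\frac1m \right)$.

\subsection{The subcritical and critical cases}

Here the dimension $d$ is arbitrary.

\begin{thm}\label{thm:sub}
Let $a \in G_1^r$ with $r < \rho(1+\sigma)$ and $\im a \in L^\infty$. For each
$u_0 \in \cS'$ the problem \eqref{eq:CP} has a unique solution $u$, and
$\fF_\rho(u(t)) = \fF_\rho(u_0)$ for all $t \in \ro$.
\end{thm}

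\begin{proof}
Condition \eqref{eq:H} holds. If $b \in G_\rho^0$ then the commutator of $a$ and $b$
has order $r - \nu < 0$. Proposition \ref{prop:powers} with $b_t = b$ gives
$\fF_\rho(u_0) \subseteq \fF_\rho(u(t))$, and reversing time gives equality.
\end{proof}

\begin{thm}\label{thm:crit}
Let $a_0 \in C^\infty(\rr{2d} \setminus 0)$ be real and homogeneous of degree
$1+\sigma$, let $\Phi_t$ be its flow, extended by $\Phi_t(0) = 0$, and let
$a - \psi a_0 \in G_1^0$. For each $u_0 \in \cS'$ the problem \eqref{eq:CP} has a
unique solution $u$. If $\rho, \rho_0 \in (0,1]$ and
\begin{equation}\label{eq:loss}
1 - \rho \geqs (1-\rho_0) \max \left( \sigma, \tfrac1\sigma \right),
\end{equation}
then \eqref{eq:inclusions} holds for all $t \in \ro$, with $\Phi_t$ in place of
$\chi_t$. In particular
\begin{equation}\label{eq:equality}
\fF_\rho(u(t)) = \Phi_t \left( \fF_\rho(u_0) \right)
\end{equation}
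if $\rho = 1$ or $\sigma = 1$.
\end{thm}

\begin{proof}
Condition \eqref{eq:H} holds, and $\Phi_t$ exists for all $t$ since
$|\{ a_0,\ell \}| \lesssim \ell$. Put $h = \psi a_0$ and
$\delta = (1-\rho_0) \max(1,\sigma)$, so that \eqref{eq:loss} means
$\delta \leqs (1-\rho)\kappa$. If $b \in G_{\rho_0}^0$ and $\lambda \geqs 1$ then
\[
|\partial^\gamma (b \circ \Lambda_\lambda)|
\lesssim \lambda^{(1-\rho_0)[\gamma]} \leqs \lambda^{\delta|\gamma|}
\]
on compact subsets of $\rr{2d} \setminus 0$. Thus \eqref{eq:scaling} with $\mu = 0$
gives \eqref{eq:flow}, and Corollary \ref{cor:transport} applies. The images of a set
under $\chi_t$ and $\Phi_t$ differ by a bounded set, so we may replace one flow by
the other. For \eqref{eq:equality} take $\rho_0 = \rho$.
\end{proof}

\subsection{An example}

In \cite[Theorem~6.2]{RW} the equality \eqref{eq:equality} is asserted for all $\rho$
and all rational $\sigma$. The proof there takes $G_\rho^0$ to be invariant under the
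flow. But the flow mixes the $x$ and $\xi$ directions, and after rescaling by
$\Lambda_\lambda$ the boxes $Q_\ep(z)$ have sides of the different sizes
$\lambda^{\rho-1}$ and $\lambda^{\sigma(\rho-1)}$. The following example shows that
the conclusion itself can fail.

\begin{example}\label{ex:counter}
Let $d = 1$, $\sigma = 2$, $a = a_0 = -x^3/3$ and $u_0 = 1$. Then
$u(t,x) = e^{i t x^3/3}$ and $\Phi_t(x,\xi) = (x, \xi + t x^2)$. For
$0 < \rho_0 < 1$ put
\[
\Omega = \{ (x,x^{2\rho_0}) : x \geqs 1 \}.
\]
We have $\theta(x,x^{2\rho_0}) \leqs 3x$. For small $\ep$ it follows that
$\xi \gtrsim \theta^{2\rho_0}$ in $\Omega_{\rho_0,\ep}$. Since
$|V_\fy u_0(x,\xi)| = |\widehat \fy(-\xi)|$, Theorem \ref{thm:stft} (ii) shows that
$u_0$ is $\rho_0$-smooth in $\Omega$.

Let $t > 0$ and $\rho > 2\rho_0 - 1$. For $x \geqs 1$ define $y > x$ by
$t y^2 = t x^2 + x^{2\rho_0}$. Then $(x,ty^2) \in \Phi_t \Omega$ and
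$y - x \leqs x^{2\rho_0-1}/(2t) = o(x^\rho)$. So for every $\ep > 0$ we have
$(y,ty^2) \in (\Phi_t \Omega)_{\rho,\ep}$ when $x$ is large. With the window
$\fy(s) = e^{i t s^3/3 - s^2}$ we find
\[
|V_\fy u(t) (y,ty^2)|
= (2\pi)^{-\frac12} \left| \int_\ro e^{(i t y - 1) s^2} \, \dd s \right|
= 2^{-\frac12} (1 + t^2 y^2)^{-\frac14},
\]
which does not decay rapidly. By Theorem \ref{thm:stft} (i), $u(t)$ is not
$\rho$-smooth in $\Phi_t \Omega$.

For $\sigma = 2$ condition \eqref{eq:loss} reads $\rho \leqs 2\rho_0 - 1$, so it
cannot be weakened. The choice $\rho = \rho_0$ shows that \eqref{eq:equality} fails
for every $\rho < 1$ and every $t > 0$.
\end{example}

\end{document}
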